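# Relative cliques in planar oriented and coloured mixed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the oriented relative clique number of planar graphs is 15. The best previous upper bound was 32. More generally, the $(n,m)$-relative clique number of planar graphs is $3p^2+p+1$ whenever $p=2n+m\ge2$. The method also proves the clique version of Wegner's conjecture for maximum degree $\Delta\ge12$, previously known for $\Delta\ge36$.

## 1. Introduction

An *$(n,m)$-graph* [9] is a simple graph in which each adjacency is an arc with one of $n$ colours or an edge with one of $m$ colours. Homomorphisms preserve colours and directions. Oriented graphs are the $(1,0)$-graphs. Seen from a vertex, there are $p=2n+m$ types of adjacency. We assume $p\ge2$ throughout.

A *relative clique* is a set of vertices no two of which are identified by any homomorphism. Equivalently [2], any two of its vertices are adjacent, or are joined to a common neighbour by adjacencies of different types. In an oriented graph, this means that any two are joined by a directed path of length at most two. The clique is *absolute* if the common neighbours can be chosen inside it. Let $\omega_r(n,m)$ and $\omega_a(n,m)$ be the largest sizes of relative and absolute cliques in planar $(n,m)$-graphs.

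### Previous results

Bensmail, Duffy and Sen [2] showed that $\omega_a(n,m)\ge 3p^2+p+1$. Equality was proved for oriented graphs by Nandy, Sen and Sopena [8], and in general by Bandopadhyay, Sen and Taruni [1].

The relative problem remained open. To our knowledge, the best bounds were

- $15\le\omega_r(1,0)\le32$, with the upper bound due to Das, Prabhu and Sen [5];
- $3p^2+p+1\le\omega_r(n,m)\le42p^2+O(1)$, with the upper bound due to Chakraborty, Das, Nandi, Roy and Sen [3].

### New results

**Theorem 1.** *If $p=2n+m\ge2$, then $\omega_r(n,m)=3p^2+p+1$. In particular, the oriented relative clique number of planar graphs is $15$.*

Wegner [10] conjectured that $\chi(G^2)\le\lfloor3\Delta/2\rfloor+1$ for planar graphs of maximum degree $\Delta\ge8$. A recent preprint [11] proves this for sufficiently large $\Delta$. Cranston [4] proved the corresponding bound on the clique number for $\Delta\ge36$. We lower this threshold.

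**Theorem 2.** *If $\Delta\ge12$ and $G$ is planar with maximum degree at most $\Delta$, then $\omega(G^2)\le\lfloor3\Delta/2\rfloor+1$.*

Wegner's examples attain this bound.

### Method

We use the key idea of [1], which builds on [2, 8]. Take two dominating vertices, cut the plane into regions along their common neighbours, and trade the adjacency types of private neighbours against those of common neighbours. Section 3 carries this out for relative cliques when two vertices have five common neighbours in the clique.

An absolute clique has diameter at most two, so in [1] the dominating pair comes from the following theorem.

**Theorem GH** (Goddard and Henning [6]). *Every planar graph of diameter at most two has a dominating set of size at most two, except for one graph on nine vertices.*

A graph containing a relative clique need not have diameter two. Section 4 supplies a replacement: a structure lemma that applies as soon as a connected set has eight neighbours in the clique. Its three-vertex outcome resembles the structures found by Hell and Seyffarth [7] and Cranston [4]. Cranston's structure theorem needs at least 39 vertices, whereas we must handle 16.

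Apart from elementary planarity and the characterization of relative cliques above, Theorem GH is the only outside result used. In particular, we do not assume the results of [1] or [8].

### Conventions and the lower bound

A *$p$-labelled graph* is a finite simple graph with a map $\lambda_w:N(w)\to\{1,\dots,p\}$ at each vertex $w$. We call $\lambda_w(u)$ the *label of $u$ at $w$*. A vertex $u$ *sees* $v$ if they are adjacent or have different labels at some common neighbour. A *relative clique* is a set of vertices that pairwise see each other. Every $(n,m)$-graph is $p$-labelled by its adjacency types. We prove the upper bound for all planar $p$-labelled graphs.

A vertex *reaches* another in a graph $H$ if their distance in $H$ is at most two. A set is *close* in $H$ if its vertices pairwise reach each other. We write $N[w]=N(w)\cup\{w\}$.

The lower bound in Theorem 1 is the following construction from [2]. Take a vertex $x$, vertices $w_\alpha$, and disjoint three-vertex paths $P_{\alpha\beta}$, for $1\le\alpha,\beta\le p$. The ends of each path have different types at its middle vertex. Join $w_\alpha$ to all of $P_{\alpha\beta}$ with type $\beta$. Join $x$ to $w_\alpha$ and to all of each $P_{\alpha\beta}$ with type $\alpha$. The graph is planar, since deleting $x$ leaves an outerplanar graph. Its $1+p(3p+1)$ vertices pairwise see each other.

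## 2. Regions and neighbourhoods

We use three standard facts about a plane graph $G$.

- **(P1)** Three distinct vertices have at most two common neighbours.
- **(P2)** On each side of a cycle, at most one vertex is adjacent to three given vertices of the cycle.
- **(P3)** If $a,b,c,d$ are neighbours of $x$ in this cyclic order, then every $a$–$c$ path in $G-x$ meets every $b$–$d$ path in $G-x$.

Let $C=\{c_0,\dots,c_{k-1}\}$ be a set of common neighbours of distinct vertices $x,y$, indexed modulo $k$ in cyclic order around $x$. The faces of the resulting $K_{2,k}$ are called *regions*. Let $F_i$ be the open region bounded by $xc_iyc_{i+1}$, and put $G'=G-x-y$.

**Lemma 3.** *Suppose $k\ge5$.*

1. *A vertex in $F_i$ reaches in $G'$ no vertex of $C$ other than $c_{i-1},c_i,c_{i+1},c_{i+2}$. It can reach $c_{i-1}$ only through $c_i$, and $c_{i+2}$ only through $c_{i+1}$. Hence every vertex that reaches all of $C$ in $G$ lies in $N[x]\cup N[y]$.*
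2. *If two vertices in different regions reach each other in $G'$, then the regions are $F_{i-1},F_i$ for some $i$, and both vertices are adjacent to $c_i$.*
3. *Vertices of $C$ that reach each other in $G'$ are at cyclic distance at most two. If $k\ge6$, a subset of $C$ that is close in $G'$ has at most three vertices. If $k\ge7$ and it has three, then they are consecutive and form a path in that order.*

*Proof.* A path of $G'$ can leave $F_i$ only through $c_i$ or $c_{i+1}$, and only consecutive vertices of $C$ can be adjacent. This gives (1), (2) and the first assertion of (3). It also shows that $c_i$ can reach $c_{i+2}$ in $G'$ only through $c_{i+1}$.

If $k\ge6$, a close subset containing $c_0$ lies in $\{c_{-2},\dots,c_2\}$. It contains at most one of $c_{-2},c_1$ and at most one of $c_{-1},c_2$. If $k\ge7$, three positions at pairwise cyclic distance at most two are consecutive. ∎

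If $xy$ is an edge, we may treat it as one more $x$–$y$ path through a *dummy* member of $C$, isolated in $G'$. Applying Lemma 3(1) with dummy $c_0$ and common neighbours $c_1,\dots,c_4$ gives the following fact, in which the two vertices are $c_2,c_3$.

- **(P4)** Given four common neighbours of adjacent vertices $x,y$, two of them are adjacent to every vertex outside $N[x]\cup N[y]$ that reaches all four.

**Lemma 4.** *Let $G$ be plane and let $Y\subseteq N(x)$ be close in $G-x$. If $|Y|\ge7$, then $Y\subseteq N[w]$ for some $w\ne x$. If $|Y|=6$, then $|Y\cap N[w]|\ge5$ for some $w\ne x$.*

*Proof.* List $Y$ as $y_1,\dots,y_q$ around $x$, where $q\ge6$. All paths below are in $G-x$. A *chord* is an edge between nonconsecutive members of $Y$.

If there is no chord, then $y_i$ and $y_{i+3}$ have a common neighbour $w_i\notin Y\cup\{x\}$. By (P3), $w_i=w_{i+1}$ for every $i$. This vertex is adjacent to all of $Y$.

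We may therefore assume that there is a chord, and that no $w\neq x$ satisfies $Y\subseteq N[w]$. Any chord $ab$ splits $Y\setminus\{a,b\}$ into nonempty intervals $A,B$. By (P3), each pair in $A\times B$ has $a$ or $b$ as a common neighbour. In particular, every vertex of $A\cup B$ is adjacent to $a$ or $b$.

Choose $s\in Y\setminus N[a]$ and $t\in Y\setminus N[b]$. They must lie in the same interval, say $A$. Every vertex of $B$ is then adjacent to both $a$ and $b$, so $|B|=1$ by (P3). Thus *every chord cuts off a single vertex, which is adjacent to both its ends*.

Fix a chord $ab$ and list its longer interval as $v_1,\dots,v_{q-3}$, from $a$ to $b$. Only the first two of these can be adjacent to $a$, and only the last two to $b$. Hence $q\le7$.

If $q=7$, then $av_2$ and $bv_3$ are chords. A common neighbour of $v_1,v_4$ must then lie in both $\{a,v_2\}$ and $\{b,v_3\}$, which is impossible. If $q=6$, we may assume that $av_2$ is a chord. Then $a$ is adjacent to $v_1,v_2,b$ and the vertex of $B$, as required. ∎

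The bound in the next lemma is essentially the outerplanar bound of [2]. We also need to understand equality.

**Lemma 5.** *Let $G$ be plane and $p$-labelled, and let $Y\subseteq N(x)$ be a relative clique of $G-x$. Then $|Y|\le3p+1$. If equality holds, then:*

1. *some $w\ne x$ satisfies $Y\subseteq N[w]$, and every such $w$ belongs to $Y$;*
2. *every vertex $u\notin N[x]$ that sees all of $Y$ is separated from $x$ by a triangle with vertices in $Y$.*

*Proof.* Suppose $|Y|\ge3p+1\ge7$. Lemma 4 gives $w\ne x$ with $Y\subseteq N[w]$. For any such $w$, the vertices of $Y\setminus\{w\}$ with a given label at $w$ form a close set in $G-x-w$. By Lemma 3(3), there are at most three of them. So $w\in Y$, $|Y|=3p+1$, and each label occurs exactly three times.

For (2), form the regions of $x,w$ using $Y\setminus\{w\}$ and a dummy on $xw$. There are at least seven regions. Say $u\in F_i$. By Lemma 3(1), $u$ is adjacent to $w$.

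The three vertices of $Y\setminus\{w\}$ with label $\lambda_w(u)$ are consecutive and form a path, and $u$ reaches them in $G-x-w$. By Lemma 3(1), they include $c_i,c_{i+1}$. The edge $c_ic_{i+1}$ splits $F_i$ into two triangles. Since $u$ is adjacent to $w$, it lies inside $wc_ic_{i+1}$. ∎

## 3. Two vertices with five common neighbours

**Proposition 6.** *Let $R$ be a relative clique in a plane $p$-labelled graph $G$. If two vertices of $G$ have at least five common neighbours in $R$, then $|R|\le3p^2+p+1$.*

*Proof.* Suppose $|R|\ge3p^2+p+2$. Choose distinct $x,y\in V(G)$ so that $C=N(x)\cap N(y)\cap R$ is as large as possible. Put $k=|C|\ge5$, and use the notation of Lemma 3.

Let $S=R\setminus(C\cup\{x,y\})$. By Lemma 3(1), $S$ is the disjoint union of $S_x=S\cap N(x)$ and $S_y=S\cap N(y)$. Let $S_x^\alpha$ be the part of $S_x$ with label $\alpha$ at $x$, and define $S_y^\beta$ similarly.

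The following pairs see each other through neither $x$ nor $y$, so they see each other in $G'$:

- two vertices of $S_x^\alpha\cup S_y^\beta$;
- a vertex of $S_x^\alpha$ and a vertex $c\in C$ with $\lambda_x(c)=\alpha$, and likewise for $y$;
- two vertices of $C$ with the same *label pair* $(\lambda_x,\lambda_y)$.

**Claim 1.** $|S_x|,|S_y|\ge p$.

Each label class of $N(x)\cap R$ is a relative clique of $G-x$. If $R\subseteq N[x]$, Lemma 5 gives $|R|\le1+p(3p+1)$, a contradiction. So there is $u\in R\setminus N[x]$, and $u\in N[y]$.

A triangle in $C\cup S_x$ misses $y$ and some vertex of $C$, so it cannot separate $u$ from $x$. By Lemma 5(2), each label at $x$ occurs at most $3p$ times on $C\cup S_x$. Hence $|R|\le2+3p^2+|S_y|$, which gives $|S_y|\ge p$. The argument for $S_x$ is symmetric.

**Claim 2.** *After renumbering, either $S\subseteq F_0$, or $S\subseteq F_{-1}\cup F_0$ and $S$ meets both regions. In the second case, $S_x\not\subseteq N(c_0)$ implies $|S_y|\le2$, and symmetrically.*

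Suppose $S$ meets more than one region. Then some vertex of $S_x$ and some vertex of $S_y$ lie in different regions. By Lemma 3(2), we may take these to be $F_{-1}$ and $F_0$, respectively. Then
$$S_x\subseteq F_{-1}\cup F_0\cup F_1,\qquad S_y\subseteq F_{-2}\cup F_{-1}\cup F_0.$$
If $S_x$ meets $F_1$, then every vertex of $S_y$ lies in $F_0$ and is adjacent to $y,c_0,c_1$. This contradicts (P2) and Claim 1. Symmetrically, $S_y$ misses $F_{-2}$.

Now suppose $s\in S_x$ is not adjacent to $c_0$. By Lemma 3(2), $S_y$ lies in the same region as $s$. The other region therefore meets $S_x$, so $S_y\subseteq N(c_0)$. The triangles $yc_0v$ with $v\in S_y$ bound nested discs, and $s$ is outside all of them because it is adjacent to $x$. If $|S_y|\ge3$, then $s$ cannot reach the innermost vertex of $S_y$ without using $y$ or $c_0$. This proves the claim.

**Claim 3.** *Each set $S_x^\alpha\cup S_y^\beta$ has at most $3p+1$ vertices. If equality holds, one of its vertices is adjacent to all the others. If $S\subseteq N(c_0)$, it has at most $3p$ vertices.*

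Delete everything inside a region that misses $S$. This does not affect how vertices of $S$ see each other. Draw the edge $xy$ there if it is absent, and contract $xy$. Now apply Lemma 5 at the contracted vertex, noting that $c_0\notin S$.

**The count.** Let $a$ be the number of labels at $x$ used on $S_x$, and $b$ the number at $y$ used on $S_y$. Assume $a\ge b\ge1$. Pair $b$ nonempty classes of $S_x$ with those of $S_y$. Each remaining class has at most $3p$ vertices, by Claim 3 and $S_y\ne\emptyset$. Thus
$$|S|\le3pa+b,\qquad\text{and}\qquad |S|\le3pa\ \text{ if }S\subseteq N(c_0).\tag{1}$$

Let $t\in\{1,2\}$ be the number of regions meeting $S$. By Lemma 3(1), at least $k-3-t$ vertices of $C$ are not reached from $S$ in $G'$. Their labels avoid the $a$ labels used at $x$ and the $b$ labels used at $y$. Therefore, if $k>3+t$, then
$$a\le p-1\qquad\text{and}\qquad k-3-t\le3(p-a)(p-b).\tag{2}$$
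The last inequality follows from Lemma 3(3) when $k\ge6$, and is immediate when $k=5$.

**Case 1: $p\ge3$.** If $t=2$, Claims 1 and 2 give $S\subseteq N(c_0)$. If also $k=5$, maximality of $k$ gives $|S_x|,|S_y|\le5$, so $|R|\le17$, a contradiction.

In every other situation (2) applies, and
$$3(p-a)(p-b)+3pa=3p^2-3b(p-a)\le3p^2-3b.$$
Using $|R|\le2+k+|S|$ and (1), we get $|R|\le3p^2+6-2b$ when $t=1$, and $|R|\le3p^2+7-3b$ when $t=2$. Both are at most $3p^2+4\le3p^2+p+1$, a contradiction.

In the remaining cases $p=2$, so $k+|S|\ge14$.

**Case 2: $p=2$ and $a=b=1$.** Rename labels so that $S_x=S_x^1$ and $S_y=S_y^1$. Then $|S|\le7$, so $k\ge7$.

Suppose $t=2$. Since $S$ is close in $G'$, Lemma 3(2) gives $S\subseteq N(c_0)$. If $\lambda_x(c_2)=1$, then every vertex of $S_x$ lies in $F_0$ and is adjacent to $x,c_0,c_1$. This contradicts (P2) and Claim 1. The same argument applies to $y$ and to $c_{-2}$. Hence $c_2,\dots,c_{k-2}$ all have label pair $(2,2)$. There are at least four of them, contrary to Lemma 3(3).

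So $t=1$. By (2), $k=7$ and $|S|=7$, and $c_3,c_4,c_5$ have label pair $(2,2)$. By Lemma 3(3), the label pairs of $c_2$ and $c_6$ differ from each other and from $(2,2)$. Thus one of these two vertices has label 1 at $x$, and one has label 1 at $y$.

Lemma 3(1) now gives $S_x\subseteq N(c)$ and $S_y\subseteq N(c')$ for some $c,c'\in\{c_0,c_1\}$. By (P1), a vertex of $S$ has at most two neighbours in $S_x$ and at most two in $S_y$. But Claim 3 gives a vertex of $S$ with six neighbours in $S$, a contradiction.

**Case 3: $p=2$ and $a=2$.** Every vertex of $C$ is reached from $S_x$ in $G'$. Therefore $k=5$, and both $P=S_x\cap F_{-1}$ and $Q=S_x\cap F_0$ are nonempty. In particular, $|S|\ge9$. By Lemma 3(2), $S_y\subseteq N(c_0)$, and at least one of $P,Q$ lies in $N(c_0)$.

No vertex of $P$ reaches $c_2$ in $G'$. So $P$ avoids the label $\lambda_x(c_2)$, and similarly $Q$ avoids $\lambda_x(c_{-2})$. As both labels occur on $S_x$, all of $Q$ has label $\lambda_x(c_2)$ and all of $P$ has label $\lambda_x(c_{-2})$. Thus $Q\subseteq N(c_1)$ and $P\subseteq N(c_{-1})$.

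Maximality of $k$ gives $|P|,|Q|,|S_y|\le5$. By (P2), each of $P,Q$ contains at most one neighbour of $c_0$. If $S_x\subseteq N(c_0)$, then $|S|\le1+1+5$. Otherwise $|S_y|\le2$ by Claim 2, and $|S|\le1+5+2$. Both contradict $|S|\ge9$. ∎

## 4. The structure of close sets

Labels play no role in this section.

**Lemma 7.** *Let $G$ be plane and let $X\subseteq N(x)$ with $|X|\ge8$. Let $U$ be a set of vertices outside $N[x]$, each reaching all of $X$. Suppose $U$ contains two nonadjacent vertices. Then one of the following holds:*

- *some $y\ne x$ satisfies $|X\setminus N[y]|\le3$;*
- *there are distinct $y,z\ne x$ with $X\subseteq N[y]\cup N[z]$ and $U\setminus\{y,z\}\subseteq N(y)\cap N(z)$.*

*Proof.* Assume that
$$|X\setminus N[w]|\ge4\quad\text{for all }w\ne x.\tag{3}$$
Fix distinct nonadjacent $u,u'\in U$. No path of length at most two from $U$ to $X$ uses $x$. We repeatedly use the fact that two vertices of a subgraph can be adjacent in $G$ only if they lie on a common face of that subgraph.

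**Step 1: $u,u'$ have distinct common neighbours $y,z$ with $X\subseteq N[y]\cup N[z]$.**

List $X$ cyclically around $x$ as $a_0,a_1,\dots$. If $a_i$ is adjacent to $u$, put $r_i=a_i$. Otherwise let $r_i$ be a common neighbour of $u$ and $a_i$. The edges $ur_i$, together with $r_ia_i$ when $r_i\ne a_i$, form a tree $T$ avoiding $x$ and $u'$.

By (3), $u$ has at least two neighbours in $T$, so all leaves of $T$ lie in $X$. By (P3), the indices with a given value of $r_i$ form a cyclic interval.

Add $x$ and the edges $xa_i$ to $T$, obtaining a subgraph $H$. The path of $T$ from $a_i$ to $a_{i+1}$, together with $x$, bounds a face $\Phi_i$ of $H$. Indeed, a subtree entering that side of the cycle would contain a leaf, giving an edge of $H$ at $x$ between $xa_i$ and $xa_{i+1}$. By Euler's formula, these are all the faces. The vertices on $\Phi_i$ are $x,a_i,r_i,r_{i+1},a_{i+1}$ and possibly $u$.

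Say $u'$ lies inside $\Phi_0$, and put $y=r_0$, $z=r_1$. Every vertex of $X$ not on $\Phi_0$ is reached from $u'$ through one of $a_0,y,z,a_1$. If $a_0\ne y$, then $a_0$ lies only on $\Phi_{-1}$ and $\Phi_0$. Hence:

$(*)$ If $a_0\ne y$, its neighbours in $X$ that are not on $\Phi_0$ belong to $\{a_{-1},r_{-1}\}$. Likewise, if $a_1\ne z$, its neighbours in $X$ that are not on $\Phi_0$ belong to $\{a_2,r_2\}$.

Suppose $y=z$. Then $X\setminus N[y]\subseteq\{a_{-1},r_{-1},a_2,r_2\}$, so (3) forces $r_{-1}\ne y\ne r_2$. Thus $y,a_0,a_1$ lie on no faces other than $\Phi_{-1},\Phi_0,\Phi_1$. This gives
$$X\subseteq\{a_{-1},r_{-1},a_0,y,a_1,a_2,r_2\},$$
contrary to $|X|\ge8$. So $y\ne z$.

Let $L$ consist of $X\cap\{a_0,y\}$ and those vertices of $X$ not on $\Phi_0$ that $u'$ reaches through $a_0$ or $y$. Define $L'$ similarly from $a_1,z$. Then $X=L\cup L'$. There are three possibilities.

- If $a_0=y$, then $L\subseteq N[y]$, and $L=\{y\}$ unless $u'y$ is an edge.
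- If $a_0\ne y=r_{-1}$, then $(*)$ gives $L\subseteq N[y]$, and $L\subseteq\{a_{-1},a_0,y\}$ unless $u'y$ is an edge.
- If $a_0\ne y\ne r_{-1}$, then $0$ is the only index with $r_i=y$. So $y\notin X$, and $y$ lies only on $\Phi_{-1},\Phi_0$. Hence $L\subseteq\{a_{-1},r_{-1},a_0\}$.

Thus either $|L|\le3$, or $L\subseteq N[y]$ and $y$ is a common neighbour of $u,u'$. The same holds for $L'$ and $z$. Both sets cannot have size at most three, since $|X|\ge8$. Exactly one cannot, by (3). This completes Step 1.

**Step 2: every $v\in U\setminus\{y,z,u,u'\}$ is adjacent to $y$ and $z$.**

Put $B=X\setminus N[z]$ and $E=X\setminus N[y]$. These sets are disjoint, each has at least four vertices, and $B\subseteq N[y]$, $E\subseteq N[z]$. Let $K$ be the union of three bundles of paths:

- $xby$ for $b\in B$, read as the edge $xy$ if $b=y$;
- $xez$ for $e\in E$, read as the edge $xz$ if $e=z$;
- $yuz$ and $yu'z$.

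Then $K$ is a subdivision of a triangle with multiple edges. Call a face between consecutive paths of one bundle a *lens*. There are exactly two other faces. Number $B=\{b_1,\dots,b_s\}$ and $E=\{e_1,\dots,e_t\}$ in order, so that these two faces are bounded by $xb_1yuze_1$ and $xb_syu'ze_t$.

The vertex $v$ lies inside a face of $K$. From an $xy$-lens it could reach no vertex of $E$ other than $e_1,e_t,z$. So it is not in an $xy$-lens, and symmetrically not in an $xz$-lens.

Suppose $v$ is not adjacent to $y$, and recall that $z$ has no neighbour in $B$.

- From the $yz$-lens, $v$ can reach no vertex of $B$ other than $b_1,b_s,y$.
- From the face $xb_1yuze_1$, it can reach no vertex of $B$ other than $b_1,b_2,y$. The last face is symmetric.

Each possibility contradicts $|B|\ge4$. So $v$ is adjacent to $y$, and by symmetry to $z$. ∎

For the rest of the paper, $R$ is a close set in a plane graph $G$, and
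$$d(w)=|N(w)\cap R|.$$
For a nonempty set $Z$ inducing a connected subgraph, let $X(Z)$ be the set of vertices of $R\setminus Z$ with a neighbour in $Z$. Put $U(Z)=R\setminus(Z\cup X(Z))$.

**Corollary 8.** *Write $X=X(Z)$ and $U=U(Z)$, and suppose $|X|\ge8$. Then one of the following holds, with $y,z\notin Z$.*

- **(a)** *The vertices of $U$ are pairwise adjacent. Moreover $|U|\le4$, and $|U|\le3$ if $Z$ meets $R$.*
- **(b)** *There are distinct $y,z$ with $X\subseteq N[y]\cup N[z]$ and $U\setminus\{y,z\}\subseteq N(y)\cap N(z)$.*
- **(c)** *Some $y$ has at least five neighbours in $X$, with $|X\setminus N[y]|\le3$ and $U\subseteq N[y]$.*
- **(d)** *$|X|=8$, some $y\in X$ has exactly four neighbours in $X$, and two of these are adjacent to all of $U\setminus N(y)$.*

*In cases (b) and (c), some vertex $w$ satisfies*
$$d(w)\ge |X|+|U|-2-\lfloor|X|/2\rfloor.\tag{4}$$

*Proof.* If $U$ induces a complete graph, then $|U|\le4$. If $|U|=4$, then $Z$ lies in one face of this $K_4$, whose boundary separates $Z$ from the fourth vertex. That vertex is at distance at least three from $Z$, so $Z$ misses $R$. This is (a).

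Otherwise contract $Z$ to a vertex $x$ and apply Lemma 7. Its second outcome is (b). In its first outcome, if $y$ has at least five neighbours in $X$, Lemma 3(1) gives (c). If not, then $|X|=8$ and $y\in X$ has exactly four neighbours in $X$, so (P4) gives (d).

In (b) and (c), we can choose $w\in\{y,z\}$ so that $N[w]$ contains at least half of $X$. In (c) it contains all of $U$, and in (b) it misses at most one vertex of $U$. Subtracting one for $w$ itself gives (4). ∎

**Lemma 9.** *If $|R|\ge10$, there is $v\in R$ such that $Z=\{v\}\cup(N(v)\setminus R)$ satisfies $|X(Z)|\ge(|R|-1)/2$.*

*Proof.* Delete each vertex outside $R$ that has no neighbour in $R$. Contract every other vertex outside $R$ into one of its neighbours in $R$. The result is a planar graph on $R$ of diameter at most two.

By Theorem GH, two closed neighbourhoods cover this graph. They intersect, so some vertex $v$ has degree at least $(|R|-1)/2$ in it. All these neighbours of $v$ lie in $X(Z)$. ∎

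## 5. Proof of Theorem 1

Suppose $R$ is a relative clique in a plane $p$-labelled graph $G$, with
$$|R|\ge3p^2+p+2\ge16.$$
Delete all edges with both ends outside $R$. Then add edges between vertices of $R$, with arbitrary labels, for as long as the graph stays simple and plane. The set $R$ remains a relative clique. Now any two consecutive neighbours of a vertex outside $R$ are adjacent.

By Proposition 6,
$$\text{any two vertices have at most four common neighbours in }R.\tag{5}$$
In outcome (d) of Corollary 8, the set $\{y\}\cup(U\setminus N(y))$ consists of common neighbours of two vertices. So in that outcome
$$|U\setminus N(y)|\le3.\tag{6}$$

**Step 1: some vertex $w$ has $d(w)\ge8$.**

Suppose not, and take $v$ from Lemma 9. Start with $Z=\{v\}$ and add vertices of $N(v)\setminus R$ one at a time, stopping as soon as $|X(Z)|\ge8$. Lemma 9 guarantees that this happens.

Each added vertex $h$ has at most seven neighbours. These include $v$, and those next to $v$ around $h$ are already adjacent to $v$. So each step adds at most four vertices to $X(Z)$. When we stop,
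$$8\le|X|\le11,\qquad |X|+|U|=|R|-1\ge15.$$

Apply Corollary 8. Outcome (a) is impossible, as $|U|\ge4$ and $v\in Z\cap R$. In (b) and (c), inequality (4) gives $d(w)\ge15-2-5=8$. In (d), we have $|U|\ge7$, so (6) gives $d(y)\ge4+4=8$. Each is a contradiction.

**Step 2: the final contradiction.**

Choose $x\in V(G)$ with $d(x)$ maximum, and apply Corollary 8 to $Z=\{x\}$.

In (b), every vertex of $R\setminus\{x,y,z\}$ is adjacent to two of $x,y,z$. Then (5) gives $|R|\le3+3\cdot4=15$, a contradiction.

Outcome (c) contradicts (5) directly.

In (d), $d(x)=8$ and $|R\setminus X|\ge8$. The vertex $y$ is adjacent to $x$, so by (6) it is adjacent to all but at most three vertices of $R\setminus X$. Thus $d(y)\ge4+5>d(x)$, a contradiction.

So (a) holds, and $|R|\le|X|+4$ whether or not $x\in R$. Each label class of $X$ at $x$ is close in $G-x$. By Lemma 4 and (5), it has at most six vertices. Therefore
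$$3p^2+p+2\le|R|\le6p+4.$$
This forces $p=2$ and $|R|=16$. Both label classes $Y_1,Y_2$ then have six vertices, and $|U|\ge3$.

By Lemma 4 and (5), each $Y_i$ contains a vertex $y_i$ with four neighbours in $Y_i$. Let $D_i$ consist of $y_i$ and these four neighbours. By (P4), applied to $x,y_i$, every vertex of $U$ has a neighbour in $D_i$.

Three vertices of $U$, the set $D_1$, and the set $D_2\cup\{x\}$ are now the branch sets of a $K_5$ minor. This contradicts planarity. Together with the construction in Section 1, this proves Theorem 1. ∎

## 6. Proof of Theorem 2

The cliques of $G^2$ are exactly the close sets of $G$. Suppose $R$ is close and
$$|R|\ge\lfloor3\Delta/2\rfloor+2\ge\Delta+8\ge20.$$

We first show that some vertex $x$ has $d(x)\ge9$. Suppose not. Take $v$ from Lemma 9 and grow $Z$ from $\{v\}$ by adding vertices of $N(v)\setminus R$, stopping as soon as $|X(Z)|\ge9$. Each step adds at most seven vertices to $X(Z)$. So $9\le|X|\le15$ and $|X|+|U|\ge19$. This excludes outcomes (a) and (d) of Corollary 8. Inequality (4) then gives $d(w)\ge19-2-7=10$, a contradiction.

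Now apply Corollary 8 to $Z=\{x\}$, where $d(x)\ge9$. Outcome (d) is impossible. Outcome (a) gives $|R|\le\Delta+4$. In (c), at most four vertices of $R$ lie outside $N[y]$, so $|R|\le\Delta+5$. Hence (b) holds, and every vertex of $R$ outside $W=\{x,y,z\}$ has at least two neighbours in $W$.

We finish with a degree count as in [4]. Let $h=|W\cap R|$, and let $e$ be the number of edges within $W$. Summing degrees over $W$ gives
$$2(|R|-h)+2e\le3\Delta.$$
Thus $h-e\ge2$, so some $w\in W\cap R$ has no neighbour in $W$.

This vertex has at least $|R|-3-\Delta\ge5$ non-neighbours in $R\setminus W$. All of them are common neighbours of the other two vertices of $W$. By Lemma 3(1), $w$ cannot reach them all, a contradiction. ∎
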